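\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\bI{\mathbb{I}}
\newcommand\bT{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
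\newcommand\Map{\mathrm{Map}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\alg{\mathrm{alg}}
\newcommand\sQ{sQ\mathrm{Dat}}
\newcommand\sCat{s\mathrm{Cat}}
\newcommand\Ob{\mathrm{Ob}\,}
\newcommand\Ex{\mathrm{Ex}^{\infty}}
\newcommand\hyp{\mathrm{hyp}}
\newcommand\id{\mathrm{id}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\bt{\bullet}
\newcommand\ul{\underline}
\renewcommand\H{\mathrm{H}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\begin{abstract}
Pridham showed that the strong homotopy (s.h.) bialgebras for a distributive monad-comonad pair on a simplicial category form a Segal space. We show that they can always be rectified: the pair extends to a model category of presheaves, in which strict bialgebras and strict morphisms give the same homotopy theory. For sheaves, we determine exactly when this enlargement is unnecessary. On any Grothendieck topos and for any algebraic theory, s.h. sheaves of s.h. algebras form the Postnikov completion of the homotopy theory of strict sheaves. All s.h. sheaves of s.h. rings are rectifiable if and only if the derived category of abelian sheaves is left complete. For a metrisable or locally compact Hausdorff space, this happens if and only if the cohomological dimension is locally finite.
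\end{abstract}

\title{Rectification of strong homotopy bialgebras and sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A space homotopy equivalent to an algebra for a monad $\top$ carries a coherent system of operations, which Lada \cite{Lad} called a strong homotopy (s.h.) $\top$-algebra. When $\top$ comes from an operad there is a converse, since a bar construction rectifies each s.h. algebra, replacing it with a strict one. Sheaves of rings and Hopf algebras are instead bialgebras, for a monad $\top$ and a comonad $\bot$ related by a distributive law (\cite{VO}).

To such a pair on a simplicial category $\cB$, Pridham \cite{Pri} associated a quasi-descent datum $\cD$, and to $\cD$ a complete Segal space $\cN(\cD)$ of s.h. bialgebras. His main theorem characterises $\cN$ as a derived right adjoint and compares it, for Reedy fibrant $\cD$, with a Segal space built from Lada's equations. Segal spaces were needed because no strict notion of morphism was available. Indeed, the introduction to \cite{Pri} regards the bar and cobar constructions as incompatible, and asserts that s.h. bialgebras, and s.h. sheaves of s.h. rings in particular, cannot be rectified.

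The $\infty$-categorical theory of a single monad or comonad has since been developed by Lurie \cite{HA} and by Riehl and Verity \cite{RV}, and Hess \cite{Hes} has studied the associated descent problems. Rectification remains delicate on the coalgebraic side: Petersen, Roca i Lucio and Yalin \cite{PRY} prove it for coalgebras over cofibrant dg operads over a field, and survey its failures elsewhere. We know of no general rectification theorem for distributive pairs, and of no identification of the homotopy theory of s.h. sheaves. This paper gives both.

The first main result is Theorem \ref{rectify}, which rectifies all s.h. bialgebras, with no condition on $\top$ or $\bot$. We embed $\cB$ fully faithfully in a model category $\hat\cB$ of simplicial presheaves, to which the distributive pair extends. Then $\cN(\cD)$ is the homotopy theory of those strict bialgebras in $\hat\cB$ whose underlying objects are weakly equivalent to objects of $\cB$. Thus the Segal space is replaced by a simplicial category whose morphisms are ordinary maps of bialgebras. The reason this works is that the extended comonad has a left adjoint commuting with the extended monad, so no cobar construction is required. It follows that s.h. bialgebras are monadic over s.h. coalgebras and comonadic over s.h. algebras (Corollary \ref{square}).

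One would like to rectify without enlarging $\cB$. This is impossible in general, and for sheaves we find the exact obstruction. The second main result, Theorem \ref{postnikov}, identifies s.h. sheaves of s.h. algebras with the Postnikov completion of strict sheaves of simplicial algebras. It holds for every finitary algebraic theory and every Grothendieck topos, whether or not there are enough points. Theorem \ref{criterion} shows that if all objects can be rectified, then so can all morphisms and higher homotopies. For rings, this happens precisely when the derived category of abelian sheaves is left complete. Theorem \ref{dimension} shows that on a metrisable or locally compact Hausdorff space it happens precisely when the cohomological dimension is locally finite. The assertion of \cite{Pri} about sheaves of rings is therefore correct on the Hilbert cube, but not on a manifold or a finite-dimensional Noetherian scheme.

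Several of the ideas have earlier sources. The envelope of \S\ref{envsn} is a case of the construction which turns a weak action into a strong one (see \cite{Hei}). Describing enriched functors by quasi-representable modules goes back to To\"en \cite{Toe}, and Theorem \ref{algebras} is a concrete result of that kind; Heine \cite{Hei} gives a general $\infty$-categorical theory. Convergence of the Godement resolution was studied in \cite{RR}. Proving descent one truncation at a time is the method of Haine \cite{Hai}. Sufficient conditions for Postnikov completeness are in \cite{MV,HTT,MR,AB}, and the sufficiency of finite cohomological dimension is well known (see also \cite{Sch}).

Two questions are left open. We do not decide when s.h. Hopf algebras can be rectified without enlargement. Nor do we decide whether, on an arbitrary topos, rectifiability of all morphisms implies that of all objects. For sheaves of spaces this is the question of whether convergence of Postnikov towers implies Postnikov completeness (\cite[Warning 1.23]{Hai}, \cite{NP}). Theorem \ref{dimension} answers it affirmatively for the spaces named above.

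The paper is arranged as follows. Section \ref{datasn} recalls quasi-descent data and embeds each one in a datum coming from a monad. Section \ref{mapsn} computes $\cN$ for monads on categories of presheaves. Section \ref{bialgsn} applies this to bialgebras, and Section \ref{sheafsn} treats sheaves.

Throughout, $\HHom$ is a strict simplicial set of morphisms, and $\Map$ is a mapping space in an $\infty$-category. Simplicial categories and model categories are regarded as $\infty$-categories in the usual way, and we enlarge the universe when a large category is to be treated as small. References to \cite{Pri} use the numbering of the arXiv version.

\tableofcontents

\section{Quasi-descent data}\label{datasn}

\subsection{Definitions}

Let $\Delta_+$ be the category of finite ordinals $\ul n=\{1,\ldots,n\}$, $n\ge0$, which is monoidal under ordinal sum. Its opposite is the category $\Delta_{**}$ of \cite{Pri}. Every map to $\ul a+\ul b$ is uniquely a sum of a map to $\ul a$ and a map to $\ul b$.

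Let $\cV$ be the category of simplicial presheaves $X$ on $\Delta_+$, and write $X^n=X(\ul n)$. By the last observation, Day convolution on $\cV$ is given by
$$
(X\ten Y)^n=\coprod_{a+b=n}X^a\by Y^b,
$$
so it preserves levelwise weak equivalences in both variables. The representable presheaves $\Theta_n$ satisfy $\Theta_m\ten\Theta_n=\Theta_{m+n}$, so $\ten$ is a left Quillen bifunctor for the projective model structure. The presheaf $A:=\Theta_1$ is the final object, and hence a monoid.

\begin{definition}
A (simplicial) quasi-descent datum $\cD$ is a category enriched in $\cV$. We write its composition as
$$
*\colon\cD(y,z)^m\by\cD(x,y)^n\to\cD(x,z)^{m+n},
$$
and its underlying simplicial category as $\cD^0$. A morphism is a weak equivalence if it is a levelwise weak equivalence on all $\cD(x,y)$ and an equivalence on $\pi_0\cD^0$. These data form a category $\sQ$. We write $\sQ_{\cO}$ for the category of data with a fixed set $\cO$ of objects, and $\Map_{\cO}$ for its mapping spaces, and likewise for the category $\sCat$ of simplicial categories.
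\end{definition}

\begin{definition}
Define $\alg^*\colon\sCat\to\sQ$ by $(\alg^*\bI)(x,y)=\bI(x,y)\by A$. Its right adjoint $\alg$ sends $\cD$ to the simplicial category of strict algebras, which are objects $x$ equipped with a map of monoids $A\to\cD(x,x)$. Define the simplicial space of s.h. algebras by
$$
\cN(\cD)_n:=\Map(\alg^*\mathbf n,\cD),
$$
where $\mathbf n$ is the poset $[0,n]$.
\end{definition}

For $f\colon\cO\to\Ob\cD$, let $f^{-1}\cD$ have objects $\cO$ and morphisms $\cD(fx,fy)$. We also write $\cO$ for the initial object of $\sQ_{\cO}$ or $\sCat_{\cO}$.

\begin{lemma}\label{fibre}
Every component of $\Map(\cO,\cD)$ contains a function $f\colon\cO\to\Ob\cD$. For $\cE\in\sQ_{\cO}$, the fibre of $\Map(\cE,\cD)\to\Map(\cO,\cD)$ over $f$ is $\Map_{\cO}(\cE,f^{-1}\cD)$. The same holds in $\sCat$.
\end{lemma}
\begin{proof}
By \cite[Lemma 3.17 and Proposition 3.19]{Pri}, there are model structures on $\sQ_{\cO}$ and $\sQ$ with these weak equivalences, in which the fibrant data are those with Reedy fibrant morphism objects. In these, $\cO$ is cofibrant, and $f^{-1}\colon\cO\!\downarrow\!\sQ\to\sQ_{\cO}$ is right Quillen, with left adjoint the inclusion. Since a fibrant replacement can be chosen to be the identity on objects, both claims follow. For $\sCat$, use \cite{Ber}.
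\end{proof}

In particular, the space of s.h. structures on $x$ is the derived space of monoid maps $A\to\cD(x,x)$. For Reedy fibrant $\cD$, this is the space of solutions of Lada's equations, supplemented by degeneracy conditions (\cite[Proposition 3.11]{Pri}).

The categories $\sQ_{\cO}$ and $\sCat_{\cO}$ consist of simplicial algebras for many-sorted algebraic theories. They therefore have projective model structures, in which fibrations and weak equivalences are defined levelwise, and homotopy colimits over $\Delta^{\mathrm{op}}$ are computed by the diagonal (\cite[\S II.4]{Qui}, \cite[\S5.5.9]{HTT}). The weak equivalences are unchanged, so we may use these structures to calculate $\Map_{\cO}$.

Applying $\Ex$ to all morphism spaces does not change the homotopy type of a datum or of a simplicial category. Since $\Ex$ preserves finite products, it also preserves monads, comonads and distributive laws. It is thus no restriction to assume that morphism spaces are Kan.

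\subsection{Monads and comonads}

A simplicial monad $R$ on a simplicial category $\cK$ gives a datum $\cD(\cK,R)$, with
$$
\cD(\cK,R)(x,y)^n=\HHom(R^nx,y),\qquad g*f=g\circ R^mf
$$
for $g$ of degree $m$. The elements of $\ul n$ index the factors of $R^n$ from the outside in.

A distributive pair on $\cB$ consists of a simplicial monad $(\top,\mu,\eta)$, a simplicial comonad $(\bot,\Delta,\varepsilon)$, and a transformation $\lambda\colon\top\bot\to\bot\top$ compatible with $\mu,\eta,\Delta$ and $\varepsilon$. A bialgebra is an algebra $\theta\colon\top x\to x$ with a coalgebra structure $\beta\colon x\to\bot x$ such that $\beta\circ\theta=\bot\theta\circ\lambda\circ\top\beta$. Iterating $\lambda$ gives maps $\lambda^n_m\colon\top^m\bot^n\to\bot^n\top^m$. The associated datum is
$$
\cD^{\top}_{\bot}(x,y)^n=\HHom(\top^nx,\bot^ny),\qquad g*f=\bot^ng\circ\lambda^n_m\circ\top^mf,
$$
for $g$ of degree $m$ and $f$ of degree $n$. Here the factors of $\bot^n$ are indexed from the inside out. Its strict algebras are the bialgebras (\cite[Propositions 2.12 and 2.14]{Pri}).

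Replacing $\bot$ or $\top$ by the identity gives data $\cD^{\top}$ and $\cD_{\bot}$. Composition with $\varepsilon^n$ and $\eta^n$ defines a commutative square of forgetful morphisms, from $\cD^{\top}_{\bot}$ through $\cD^{\top}$ and $\cD_{\bot}$ to $\alg^*\cB$.

\subsection{Envelopes}\label{envsn}

\begin{definition}
The envelope $L\cD$ of a datum $\cD$ is the simplicial category with objects $(m,x)$, for $m\ge0$ and $x\in\Ob\cD$, and morphisms
$$
\HHom((m,x),(n,y))=\coprod_{a+b=m}\Delta_+(\ul a,\ul n)\by\cD(x,y)^b.
$$
To compose $(\alpha,f)$ with $(\alpha',f')\colon(n,y)\to(p,z)$, where $\alpha'\colon\ul{a'}\to\ul p$ and $f'$ has degree $b'$, write $\alpha=\alpha_1+\alpha_2$ according to $n=a'+b'$, and set
$$
(\alpha',f')\circ(\alpha,f):=(\alpha'\alpha_1,\ \alpha_2^*f'*f).
$$
\end{definition}

This is associative. Given a third morphism $(\alpha'',f'')$, split $\alpha'=\alpha_1'+\alpha_2'$ as above, and split $\alpha=\alpha_1+\alpha_2+\alpha_3$ according to $n=a_1'+a_2'+b'$. Both bracketings then give $(\alpha''\alpha_1'\alpha_1,\ (\alpha_2'\alpha_2)^*f''*\alpha_3^*f'*f)$.

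\begin{lemma}\label{envelope}
There is a monad $S$ on $L\cD$ with $S(m,x)=(1+m,x)$, such that $\cD$ is the full subdatum of $\cD(L\cD,S)$ on the objects $(0,x)$.
\end{lemma}
\begin{proof}
Set $S(\alpha,f)=(\id_1+\alpha,f)$. A map $\gamma\colon\ul k\to\ul l$ defines a transformation $S^k\to S^l$ with components $(\gamma+\id_m,1_x)$. It is natural because both composites with $(\alpha,f)$ equal $(\gamma+\alpha,f)$. This is a strict action of $\Delta_+$, and so a monad. A map to $\ul0$ has empty source, so $\HHom(S^m(0,x),(0,y))=\cD(x,y)^m$. The formula for composition identifies restriction along $S^k\to S^l$ with $\gamma^*$, and gives $g\circ S^mf=g*f$.
\end{proof}

\section{Mapping spaces}\label{mapsn}

\subsection{Resolutions}

For a small simplicial category $\cK$, write $\cP(\cK)$ for the category of simplicial presheaves with its projective model structure, and $h_k$ for the presheaf represented by $k$.

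\begin{lemma}\label{presheaves}
Let $H$ be a simplicial monad on $\cP(\cK)$ which preserves colimits and tensors with simplicial sets.
\begin{enumerate}
\item The $H$-algebras form a combinatorial simplicial model category, whose weak equivalences, fibrations, homotopy limits and homotopy colimits are created in $\cP(\cK)$.
\item If every $Hh_k$ is cofibrant, then cofibrant algebras have cofibrant underlying presheaves.
\item If a morphism $H\to H'$ of such monads is a weak equivalence on every $h_k$, then restriction of algebras is a right Quillen equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
The $H$-algebras are the presheaves on the simplicial category with the same objects as $\cK$, and with $(Hh_l)(k)$ as the space of morphisms from $k$ to $l$. So (1) and (3) are standard properties of projective model structures (\cite[\S A.3.3]{HTT}). In (2), the forgetful functor preserves colimits and sends the generating cofibrations to cofibrations.
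\end{proof}

This applies in particular to bimodules over a monoid in $\cV=\cP(\Delta_+)$.

\begin{lemma}\label{resolution}
There is a weak equivalence $\Lambda\to A$ of monoids in $\cV$, with $\Lambda$ projectively cofibrant both as a monoid and as a presheaf. There is also a cofibrant $\Lambda$-bimodule $B$ whose tensor powers $B^{\ten_{\Lambda}k}$, $k\ge0$, are all weakly equivalent to $A$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the standard simplicial resolution of $A$ by free monoids on graded sets. In each simplicial degree it is free, and degeneracies preserve generators, so it is a cofibrant monoid. The free monoid on a graded set is the coproduct, over all words in the generators, of the presheaves $\Theta_n$ with $n$ the degree of the word. Degeneracies send words to words, so $\Lambda$ is also cofibrant in $\cV$.

Let $B$ be the fat realisation (that is, ignoring degeneracies) of the bar construction $\Lambda\ten\Lambda^{\ten\bt}\ten\Lambda$. Each term is a free bimodule on a cofibrant presheaf, so $B$ is cofibrant. For any left module $Y$, the map $B\ten_{\Lambda}Y\to Y$ is a weak equivalence, because $\Lambda^{\ten(\bt+1)}\ten Y\to Y$ is split. The claim follows by induction on $k$.
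\end{proof}

\subsection{A recognition principle}

An $A$-bimodule $Y$ in $\cV$ is the same as a cosimplicial space: the two actions of the element of $A^1$ supply the outer cofaces $Y^n\to Y^{n+1}$ (compare \cite[Lemma 5.8]{Pri}). The bimodule $A$ corresponds to the final cosimplicial space, so the derived space of bimodule maps $A\to Y$ is $\holim_{\Delta}Y^{\bt}$.

\begin{proposition}\label{recognise}
Let $\cC$ be a simplicial category and $\phi\colon\alg^*\cC\to\cD$ a morphism in $\sQ$. Assume that
\begin{enumerate}
\item for all $x,y$, the map $\cC(x,y)\to\holim_{\Delta}\cD(\phi x,\phi y)^{\bt}$ is a weak equivalence;
\item every morphism $\alg^*\mathbf0\to\cD$ in the homotopy category is the restriction of $\phi$ to an object of $\cC$.
\end{enumerate}
Then $\Map(\bI,\cC)\to\Map(\alg^*\bI,\cD)$ is an equivalence for every simplicial category $\bI$.
\end{proposition}
\begin{proof}
Let $\cO=\Ob\bI$. We first show that (1) makes the square
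\begin{equation}\label{cart}
\begin{CD}
\Map(\bI,\cC)@>>>\Map(\alg^*\bI,\cD)\\
@VVV@VVV\\
\Map(\cO,\cC)@>>>\Map(\alg^*\cO,\cD)
\end{CD}
\end{equation}
cartesian. By Lemma \ref{fibre}, it suffices to compare the fibres over each $f\colon\cO\to\Ob\cC$. Replace $\cC$ and $\cD$ with $f^{-1}\cC$ and $(\phi f)^{-1}\cD$. The same lemma identifies the map of fibres with
\begin{equation}\label{fibres}
\Map_{\cO}(\bI,\cC)\to\Map_{\cO}(\alg^*\bI,\cD)\by_{\Map_{\cO}(\alg^*\cO,\cD)}\{\phi\}.
\end{equation}
Since $\alg^*$ commutes with diagonals, both sides send homotopy colimits over $\Delta^{\mathrm{op}}$ to limits. Every $\bI$ is the homotopy colimit of its standard resolution by free categories. We may therefore assume that $\bI$ is free on a simplicial graph $\Gamma$. The source of \eqref{fibres} is then $\prod_{x,y}\Map(\Gamma(x,y),\cC(x,y))$.

Placing a copy of $\Lambda$ at each object gives a projectively cofibrant replacement $\Lambda_{\cO}$ of $\alg^*\cO$, so the target of \eqref{fibres} is a mapping space in $\Lambda_{\cO}\!\downarrow\!\sQ_{\cO}$. The forgetful functor from this category to $(\cO\by\cO)$-indexed families of $\Lambda$-bimodules is right Quillen, and its left adjoint is the tensor algebra. The tensor algebra of the cofibrant family $\Gamma\by B$ has morphism objects
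$$
\coprod_{k\ge0}\Gamma_k(x,y)\by B^{\ten_{\Lambda}k},
$$
where $\Gamma_k(x,y)$ is the simplicial set of paths of length $k$. By Lemma \ref{resolution}, it maps to $\alg^*\bI$ by a weak equivalence. Hence the target of \eqref{fibres} is
$$
\prod_{x,y}\Map\bigl(\Gamma(x,y),\ \Map_{\Lambda\text{-}\Lambda}(A,\cD(x,y))\bigr).
$$
Lemma \ref{presheaves}(3) allows us to replace $\Lambda$-bimodules with $A$-bimodules. The map \eqref{fibres} is then induced by the maps in (1), so \eqref{cart} is cartesian.

Now consider $\beta\colon\Map(\mathbf0,\cC)\to\Map(\alg^*\mathbf0,\cD)$. Disjoint unions preserve weak equivalences and so are homotopy coproducts, which makes the bottom map of \eqref{cart} equal to $\beta^{\cO}$. Take $\bI$ to be the contractible groupoid on two objects. Then $\bI\to\mathbf0$ and $\alg^*\bI\to\alg^*\mathbf0$ are weak equivalences, so the top map is $\beta$ and the vertical maps are diagonals. That this square is cartesian says that $\beta$ is an inclusion of components. By (2), $\beta$ is an equivalence. For general $\bI$, the bottom map of \eqref{cart} is thus an equivalence, and hence so is the top map.
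\end{proof}

\subsection{Algebras in presheaves}

Let $R$ be a simplicial monad on $\cK$. Left Kan extension gives a monad $R_!$ on $\cP(\cK)$ with $R_!h_k=h_{Rk}$. It is left Quillen, with right adjoint the restriction functor $R^*$.

\begin{theorem}\label{algebras}
Let $\cM$ be a full subcategory of the cofibrant-fibrant objects of $\cP(\cK)$, closed under weak equivalence among such objects. Let $\cD_{\cM}$ be the full subdatum of $\cD(\cP(\cK),R_!)$ on $\cM$, and let $\cC$ be the simplicial category of cofibrant-fibrant $R_!$-algebras with underlying presheaf in $\cM$. Then the canonical morphism $\alg^*\cC\to\cD_{\cM}$ induces equivalences
$$
\Map(\bI,\cC)\simeq\Map(\alg^*\bI,\cD_{\cM})
$$
for all simplicial categories $\bI$.
\end{theorem}
\begin{proof}
We verify the conditions of Proposition \ref{recognise}. For $P,Q\in\cC$, the cosimplicial space $\HHom(R_!^{\bt}P,Q)$ consists of the algebra maps from the bar resolution $R_!^{\bt+1}P$ to $Q$. Each term of this resolution is a cofibrant algebra. Its homotopy colimit is $P$, because it splits on underlying presheaves. This proves (1).

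For (2), define an action of $\cV$ on $\cP(\cK)$ by
$$
X\odot P:=\int^{\ul n\in\Delta_+}X^n\by R_!^nP.
$$
Maps $X\odot P\to Q$ correspond to maps $X\to\HHom(R_!^{\bt}P,Q)$ in $\cV$. Thus a map of monoids $\Lambda\to\cD_{\cM}(P,P)$ is a $\Lambda$-module structure on $P$, while $A$-modules are $R_!$-algebras. The functor $-\odot h_k$ is left Quillen, since its right adjoint is $Q\mapsto Q(R^{\bt}k)$. Both $\Lambda$ and $A=\Theta_1$ are cofibrant in $\cV$, so $\Lambda\odot h_k\to A\odot h_k$ is a weak equivalence of cofibrant presheaves. All parts of Lemma \ref{presheaves} therefore apply to the monads $\Lambda\odot-$ and $A\odot-$.

The morphism spaces of $\cD_{\cM}$ are Kan. By Lemma \ref{fibre}, a morphism $\alg^*\mathbf0\to\cD_{\cM}$ in the homotopy category is thus represented by a $\Lambda$-module structure on some $P\in\cM$. Choose a trivial fibration $P_1\to P$ from a cofibrant $\Lambda$-module. The Quillen equivalence gives a weak equivalence of $\Lambda$-modules $P_1\to Q$, with $Q$ a cofibrant-fibrant $R_!$-algebra. Factorise $P_1\to P\by Q$ as a trivial cofibration $P_1\to P_2$ followed by a fibration. This gives trivial fibrations of $\Lambda$-modules
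$$
P\leftarrow P_2\to Q,
$$
with all three underlying presheaves in $\cM$.

It remains to show that two modules related by such a trivial fibration give homotopic morphisms $\Lambda\to\cD_{\cM}$. Let $\cE$ be the datum whose objects are the trivial fibrations $p\colon P\to Q$ in $\cM$, with
$$
\cE(p,p')=\cD_{\cM}(P,P')\by_{\cD_{\cM}(P,Q')}\cD_{\cM}(Q,Q').
$$
There are source and target morphisms $s,t\colon\cE\to\cD_{\cM}$. Since each $R_!^nP$ is cofibrant, $\cD_{\cM}(P,P')\to\cD_{\cM}(P,Q')$ is a levelwise trivial fibration. As $t$ is also surjective on objects, it is a weak equivalence. Identity arrows give a common section of $s$ and $t$, so $s=t$ in the homotopy category. A trivial fibration of modules defines a morphism $\Lambda\to\cE$, and its composites with $s$ and $t$ are the two morphisms in question.
\end{proof}

\begin{corollary}\label{adjoint}
The functor $\alg^*$ has a right adjoint on $\infty$-categories, whose complete Segal space is $\cN$. If $\cD$ has Kan morphism spaces, then $\cN(\cD)$ is represented by the simplicial category of cofibrant-fibrant $S_!$-algebras in $\cP(L\cD)$ whose underlying presheaves are weakly equivalent to some $h_{(0,x)}$.

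If $\cD_1\subset\cD$ is a full subdatum, then $\cN(\cD_1)$ is the full subcategory of $\cN(\cD)$ lying over the essential image of $\cD_1^0$.
\end{corollary}
\begin{proof}
We may assume that $\cD$ has Kan morphism spaces. The presheaves $h_{(0,x)}$ are then cofibrant and fibrant; let $\cM$ be their closure under weak equivalence. By Lemma \ref{envelope}, the Yoneda embedding is a weak equivalence $\cD\to\cD_{\cM}$. Now apply Theorem \ref{algebras}, with a smaller $\cM$ for the last statement.
\end{proof}

From now on we regard $\cN(\cD)$ as an $\infty$-category. The counit $\alg^*\alg\,\cD\to\cD$ gives a natural functor $\alg\,\cD\to\cN(\cD)$, by which we regard strict algebras as s.h. algebras.

\begin{remark}\label{localise}
In Theorem \ref{algebras}, the functor $\alg\,\cD_{\cM}\to\cN(\cD_{\cM})\simeq\cC$ inverts weak equivalences, because $\cC\to\cM$ is conservative. By functorial cofibrant replacement and \cite{DK}, it exhibits $\cN(\cD_{\cM})$ as the localisation of the ordinary category of $R_!$-algebras with underlying presheaf in $\cM$. This identifies $\cN(\cD_{\cM})$ with a full subcategory of the $\infty$-category of all $R_!$-algebras, naturally with respect to morphisms of monads $R$.
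\end{remark}

\begin{remark}
Corollary \ref{adjoint} recovers the statements about $\cN$ in \cite[Corollary 5.19 and Theorem 5.21]{Pri}. We have avoided relying on their proofs, because \cite[Definition 5.4 and Lemma 5.5]{Pri} treat a certain coproduct as having morphism object $\Xi$ from $0$ to $1$, where we find $\Xi\ten\Xi$.
\end{remark}

\section{Bialgebras}\label{bialgsn}

Fix a distributive pair $(\top,\bot)$ on a simplicial category $\cB$ with Kan morphism spaces. Write $\cN^{\top}_{\bot}$, $\cN^{\top}$ and $\cN_{\bot}$ for the values of $\cN$ on $\cD^{\top}_{\bot}$, $\cD^{\top}$ and $\cD_{\bot}$.

\subsection{Rectification}

Let $\cK:=L\cD_{\bot}$, with its monad $S$, so that
$$
\HHom_{\cK}((m,x),(0,y))=\HHom_{\cB}(x,\bot^my).
$$

\begin{lemma}\label{commute}
The monad $\top$ extends to a monad $T$ on $\cK$ commuting with $S$. For the composite monad $R=ST$, the datum $\cD^{\top}_{\bot}$ is the full subdatum of $\cD(\cK,R)$ on the objects $(0,x)$. The analogous statements hold for $(\cD^{\top},T)$ and $(\cD_{\bot},S)$, compatibly with the forgetful morphisms.
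\end{lemma}
\begin{proof}
For $f\colon x\to\bot^ny$, set $Tf:=\lambda^n_1\circ\top f\colon\top x\to\bot^n\top y$. Naturality of $\lambda$ and its compatibility with $\Delta$ and $\varepsilon$ make $T$ an endomorphism of $\cD_{\bot}$. Compatibility with $\mu$ and $\eta$ gives $\mu*T^2f=Tf*\mu$ and $\eta*f=Tf*\eta$. Therefore
$$
T(m,x):=(m,\top x),\qquad T(\alpha,f):=(\alpha,Tf)
$$
defines a monad on $\cK$. The monads $S$ and $T$ act on different coordinates, so together they give a strict action of $\Delta_+\by\Delta_+$. Its diagonal is $R$.

Now $\HHom(R^n(0,x),(0,y))=\HHom(\top^nx,\bot^ny)$, with the same operations as in $\cD^{\top}_{\bot}$, and $g\circ R^mf=\bot^ng\circ\lambda^n_m\circ\top^mf$. The other two cases are immediate. The forgetful morphisms are induced by the maps of monads $T\to R\leftarrow S$ and their units.
\end{proof}

\begin{theorem}\label{rectify}
There are a distributive pair $(\hat\top,\hat\bot)$ on the model category $\hat\cB:=\cP(\cK)$ and a fully faithful simplicial functor $h\colon\cB\to\hat\cB$ with the following properties.
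\begin{enumerate}
\item The functor $h$ takes cofibrant-fibrant values, and commutes with the monads, comonads and distributive laws, up to natural isomorphism.
\item The monad $\hat\top$ is left Quillen and the comonad $\hat\bot$ is right Quillen. Strict $(\hat\top,\hat\bot)$-bialgebras form a combinatorial simplicial model category, whose weak equivalences and fibrations are created in $\hat\cB$.
\item The $\infty$-category $\cN^{\top}_{\bot}$ of s.h. bialgebras is equivalent to the simplicial category of cofibrant-fibrant strict $(\hat\top,\hat\bot)$-bialgebras whose underlying objects are weakly equivalent to objects of $h(\cB)$. A strict bialgebra $a$ in $\cB$ corresponds to a cofibrant replacement of $ha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $hy:=h_{(0,y)}$, $\hat\top:=T_!$ and $\hat\bot:=S^*$. As the right adjoint of the monad $S_!$, the functor $S^*$ is a comonad, and its coalgebras are the $S_!$-algebras (\cite{EM}). Let $\hat\lambda\colon T_!S^*\to S^*T_!$ be the mate of the isomorphism $S_!T_!\cong T_!S_!$. The axioms for $\hat\lambda$ are the mates of the identities saying that these two monads commute.

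The functor $h$ is fully faithful, its values are cofibrant and fibrant, and $\hat\top h\cong h\top$ as monads. We also have
$$
(\hat\bot hy)(m,x)=\HHom(x,\bot^{1+m}y)=\HHom(x,\bot^m(\bot y))=(h\bot y)(m,x).
$$
This isomorphism is adjoint to the morphism $e_y\colon S(0,\bot y)\to(0,y)$ given by the identity of $\bot y$, and so it is natural. The unit and multiplication of $S$ act on these spaces as $\bot^m\varepsilon_y$ and $\bot^m\Delta_y$, so the comonad structures agree. Finally, $\hat\lambda_{hy}$ is adjoint to $Te_y$, which is $\lambda_y$ by the definition of $T$. This proves (1).

Take an algebra $\theta\colon T_!P\to P$ with a coalgebra structure $\beta\colon P\to S^*P$, and let $\beta^{\flat}\colon S_!P\to P$ be the adjoint of $\beta$. The bialgebra condition is adjoint to $\beta^{\flat}\circ S_!\theta=\theta\circ T_!\beta^{\flat}$. Thus a bialgebra is a presheaf with commuting actions of $S_!$ and $T_!$, which is the same as an $R_!$-algebra. Lemma \ref{presheaves} now gives (2).

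Let $\cM$ be the closure of $h(\cB)$ under weak equivalence among cofibrant-fibrant presheaves. By Lemma \ref{commute}, $h$ is a weak equivalence $\cD^{\top}_{\bot}\to\cD_{\cM}$. So (3) follows from Theorem \ref{algebras} and Remark \ref{localise}.
\end{proof}

\subsection{Monadicity}

The Barr--Beck--Lurie theorem (\cite[Theorem 4.7.3.5]{HA}) says that a left adjoint $V$ is comonadic if and only if it is conservative, and $V$-split cosimplicial objects have limits which $V$ preserves. We will use the following standard consequences and their duals.

\begin{lemma}\label{formal}
Let $V\colon\cE\to\cA$ be a comonadic functor of $\infty$-categories, with right adjoint $G$.
\begin{enumerate}
\item Let $\cA_1\subset\cA$ be a full subcategory closed under equivalence. If $V^{-1}\cA_1\to\cA_1$ has a right adjoint, for instance if $VG$ preserves $\cA_1$, then it is comonadic.
\item Let $\Phi\colon\cH\to\cE$ be a functor such that $W=V\Phi$ has a right adjoint $W'$. Assume that the counits $V\Phi W'a\to a$ exhibit $\Phi W'a$ as $Ga$. Then $\cE$ is equivalent, under $\cH$ and over $\cA$, to the $\infty$-category of $WW'$-coalgebras. In particular, $\Phi$ is an equivalence if $W$ is comonadic.
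\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the limit of a cosimplicial object which splits in $\cA_1$ again lies over $\cA_1$, so the criterion is inherited. In (2), the comonad $WW'$ is universal among comonads coacting on $W$ (\cite[\S4.7.3]{HA}). The lift $\Phi$ is therefore classified by a map of comonads $WW'\to VG$, which is an equivalence by hypothesis.
\end{proof}

\begin{corollary}\label{square}
In the square of forgetful functors
$$
\begin{CD}
\cN^{\top}_{\bot}@>U>>\cN_{\bot}\\
@VVVV@VVVV\\
\cN^{\top}@>U>>\cB,
\end{CD}
$$
the horizontal functors are monadic and the vertical functors are comonadic. On underlying objects of $\cB$, their left and right adjoints are given by $\top$ and $\bot$ respectively. On strict objects, these adjoints are the strict free and cofree functors, with their strict units and counits.
\end{corollary}
\begin{proof}
Consider the corresponding square of strict bialgebras, coalgebras, algebras and objects of $\hat\cB$. By Lemma \ref{commute}, Theorem \ref{algebras} and Remark \ref{localise}, our square is obtained from it by inverting weak equivalences and restricting to the objects lying over $\cB$.

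By Lemma \ref{presheaves}, all four functors in the larger square are conservative and preserve homotopy limits and colimits. Hence they are both monadic and comonadic. The strict right adjoints of the vertical functors lift $\hat\bot=S^*$, which preserves all weak equivalences. The strict left adjoints of the horizontal functors lift $\hat\top$, which preserves weak equivalences of cofibrant presheaves. Cofibrant coalgebras have cofibrant underlying presheaves, so these left adjoints compute their derived functors on every object whose underlying presheaf is cofibrant. Theorem \ref{rectify}(1) now shows that the adjoints preserve the objects lying over $\cB$, and have the stated values. Apply Lemma \ref{formal}(1) and its dual.
\end{proof}

Applying the dual of Lemma \ref{formal}(2) to the Kleisli adjunction of $\top$ shows that $\cN^{\top}$ is the $\infty$-category of $\top$-algebras in the sense of \cite{HA}. The corollary then says that s.h. bialgebras are the coalgebras for a lift of $\bot$ to this $\infty$-category.

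\section{Sheaves}\label{sheafsn}

\subsection{The Godement comonad}

Fix a Grothendieck topos $\cX$ and a finitary algebraic theory $\bT$, such as that of sets, groups or commutative rings. Choose a surjective geometric morphism $u\colon\cY\to\cX$ from a Grothendieck topos in which every epimorphism splits. One exists by Barr's theorem (\cite[\S IX.9]{MM}). If $\cX$ has a conservative set $X'$ of points, we may take $\cY=\mathrm{Set}^{X'}$, which is the setting of \cite{Pri}.

Let $\top$ be the free $\bT$-algebra monad on $\cY$, and let $\bot=u^{-1}u_*$. Since $\bot$ preserves finite products, it lifts to $\bT$-algebras, giving a distributive pair. The functor $u^{-1}$ is comonadic, so the bialgebras are the $\bT$-algebras in $\cX$. Extending levelwise gives a distributive pair on the simplicial category $s\cY$ of simplicial objects.

We use Joyal's model structures on $s\cX$ and $s\cY$, in which cofibrations are monomorphisms and weak equivalences are local (\cite{Jar}). They present the hypercomplete $\infty$-topoi $\cX^{\hyp}$ and $\cY^{\hyp}$ (\cite[\S6.5.2]{HTT}). Call a simplicial object Kan if its horn-filling maps are epimorphisms. The functor $\Ex$ provides Kan replacements and preserves finite products. For $Y$ Kan, the coskeleton $\mathrm{cosk}_{n+1}Y$ represents $\tau_{\le n}Y$.

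\begin{lemma}\label{boolean}
\begin{enumerate}
\item Kan objects of $s\cY$ are fibrant, so they span a simplicial category equivalent to $\cY^{\hyp}$.
\item The monad $\top$ preserves local weak equivalences.
\item The functors $u^{-1}$ and $u_*$ preserve Kan objects and local weak equivalences between them, and commute with coskeleta. Moreover, $u^{-1}$ reflects local weak equivalences.
\item The $\infty$-topos $\cY^{\hyp}$ is Postnikov complete: it is equivalent to $\varprojlim_n\tau_{\le n}\cY^{\hyp}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since epimorphisms in $\cY$ split, subobjects are complemented (Diaconescu's theorem), and so monomorphisms have the left lifting property against epimorphisms. By induction on degree, a map in $s\cY$ whose relative matching maps are epimorphisms is therefore a trivial fibration. Given a Kan object $Y$, choose a weak equivalence to a fibrant object $Y'$. The projection $Y\by_{Y'}(Y')^{\Delta^1}\to Y'$ is a local fibration and a local weak equivalence, so its relative matching maps are epimorphisms (\cite[Chapter 4]{Jar}). Hence its source is fibrant, and $Y$ is a retract of that source. This proves (1). In particular, local weak equivalences between Kan objects of $s\cY$ are simplicial homotopy equivalences, and are preserved by any simplicial functor.

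The free algebra functor on simplicial sets is left Quillen, so preserves weak equivalences. The map $Y\to\Ex Y$ is the sheafification of a sectionwise weak equivalence, so $\top$ sends it to a local weak equivalence. This reduces (2) to the case of Kan objects, which we have just seen.

For (3), both functors preserve finite limits and epimorphisms, the latter for $u_*$ because epimorphisms in $\cY$ split. So they preserve Kan objects and coskeleta. The functor $u_*$ is simplicial, while $u^{-1}$ is conservative and commutes with homotopy sheaves. This gives the claims about weak equivalences.

Finally, $\cY$ is replete, meaning that the limit of a tower of epimorphisms surjects on each term. The hypercomplete $\infty$-topos of a replete topos is Postnikov complete by \cite[Theorem A]{MR}.
\end{proof}

\begin{definition}
Let $\cD_{\cX}$ be the full subdatum of $\cD^{\top}_{\bot}$ on the Kan objects of $s\cY$. The $\infty$-category of s.h. sheaves of s.h. $\bT$-algebras is $\cN(\cD_{\cX})$.

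Let $\cH(\cX)$ be the localisation of the category of strict simplicial $\bT$-algebras in $\cX$ at the local weak equivalences. We may restrict to Kan algebras without changing it. These give strict algebras of $\cD_{\cX}$, and since $\cN(\cD_{\cX})\to\cY^{\hyp}$ is conservative, we obtain a functor
$$
\Phi\colon\cH(\cX)\to\cN(\cD_{\cX}).
$$
An s.h. sheaf is rectifiable if it lies in the essential image of $\Phi$.
\end{definition}

The $\infty$-category $\cH(\cX)$ consists of the product-preserving functors $\bT\to\cX^{\hyp}$. For sets, this is Badzioch's theorem (\cite{Bad}, \cite[\S5.5.9]{HTT}), and for presheaves it follows by passing to diagrams. The general case follows by localising, since hypersheafification preserves finite products and each simplicial presheaf is locally weakly equivalent to its levelwise sheafification.

Truncation also preserves finite products. So $\tau_{\le n}$ reflects $\cH(\cX)$ onto the subcategory $\cH_n(\cX)$ of algebras with $n$-truncated underlying object.

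\begin{definition}
The Postnikov completion of $\cH(\cX)$ is
$$
\hat\cH(\cX):=\varprojlim_n\cH_n(\cX),
$$
whose objects are towers $Z=(Z_n)$ with $\tau_{\le n-1}Z_n\simeq Z_{n-1}$. The functor $t^*\colon\cH(\cX)\to\hat\cH(\cX)$ sends an algebra to its Postnikov tower, and has right adjoint $t_*Z=\varprojlim Z_n$.
\end{definition}

For the theory of sets, the Postnikov completion is an $\infty$-topos $\hat\cX$ with the same truncated objects as $\cX^{\hyp}$, and $t^*$ is left exact (\cite[Theorem A.7.2.4 and Corollary A.7.3.8]{SAG}). In general, $\hat\cH(\cX)$ consists of the product-preserving functors $\bT\to\hat\cX$. Thus $t^*$, $t_*$ and finite limits are all computed on underlying objects.

\subsection{Postnikov completion}

We apply \S\ref{bialgsn} to $\cB=s\cY$, with $\Ex$ applied to its morphism spaces. Let $\cA\subset\cN^{\top}$ be the full subcategory lying over $\cY^{\hyp}\subset\cB$.

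\begin{lemma}\label{stalks}
The functor $\cH(\cY)\to\cA$, which regards a strict Kan algebra as an s.h. algebra, is an equivalence.
\end{lemma}
\begin{proof}
The forgetful functor $\cH(\cY)\to\cY^{\hyp}$ is conservative and preserves geometric realisations. By Lemma \ref{boolean}(2), the free algebra functor induces its left adjoint. So it is monadic, and the free algebra on a Kan object $Y$ is represented by $\Ex\top Y$.

For any strict algebra $a$ in $s\cY$, the bar resolution of $a$ is split on underlying objects. By Corollary \ref{square} it is a colimit diagram in $\cN^{\top}$, and
$$
\Map_{\cN^{\top}}(a,z)\simeq\holim_{\Delta}\Map_{\cB}(\top^{\bt}a,Uz).
$$
If $z\in\cA$, then Lemma \ref{boolean}(1,2) shows that the right-hand side inverts local weak equivalences in $a$. Applying this to $\top Y\to\Ex\top Y$ shows that $\Ex\top Y$ is also free on $Y$ in $\cA$, with the same unit. By the duals of the two parts of Lemma \ref{formal}, $\cA\to\cY^{\hyp}$ is monadic and $\cH(\cY)\to\cA$ is an equivalence.
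\end{proof}

\begin{theorem}\label{postnikov}
For every Grothendieck topos $\cX$ and every finitary algebraic theory, there is an equivalence
$$
\cN(\cD_{\cX})\simeq\hat\cH(\cX)
$$
which identifies $\Phi$ with $t^*$. In particular, the homotopy theory of s.h. sheaves does not depend on $u$, and every s.h. sheaf with truncated underlying object is rectifiable.
\end{theorem}
\begin{proof}
By Lemma \ref{boolean}(3), the strict adjunction on Kan algebras induces an adjunction
$$
u^*\colon\cH(\cX)\rightleftarrows\cH(\cY)\colon u_*,
$$
in which both functors commute with truncation, and $u^*$ is conservative and left exact. We will identify both sides with the $\infty$-category of $u^*u_*$-coalgebras, under $\cH(\cX)$.

By Corollary \ref{adjoint}, $\cN(\cD_{\cX})$ is the preimage of $\cA$ in $\cN^{\top}_{\bot}$. Since $\bot$ preserves Kan objects, Corollary \ref{square} and Lemmas \ref{formal}(1) and \ref{stalks} show that $V\colon\cN(\cD_{\cX})\to\cH(\cY)$ is comonadic. We have $V\Phi\simeq u^*$. For a Kan algebra $a$, the strict bialgebra given by $u_*a$ is the cofree bialgebra $\bot a$, with the same counit. By Corollary \ref{square}, it is also cofree as an s.h. bialgebra. Lemma \ref{formal}(2) gives the first identification.

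Since $u^*$ and $u_*$ commute with truncation, they act termwise on towers, giving an adjunction
$$
\hat u^*\colon\hat\cH(\cX)\rightleftarrows\hat\cH(\cY)\colon\hat u_*
$$
compatible with $t^*$. By Lemma \ref{boolean}(4), $\hat\cH(\cY)\simeq\cH(\cY)$. Lemma \ref{formal}(2) will give the second identification once we know that $\hat u^*$ is comonadic.

The functor $\hat u^*$ is conservative. Let $Z^{\bt}$ be a $\hat u^*$-split cosimplicial object, and let $Z_n$ be the totalisation of $Z_n^{\bt}$ in $\cH_n(\cX)$. In an $(n+1)$-category, totalisations are finite limits (\cite[Lemma 1.3.3.10]{HA}), so $u^*Z_n$ is the totalisation of $u^*Z_n^{\bt}$. That cosimplicial object is split, so its totalisation is preserved by every functor, and in particular by $\tau_{\le n-1}$. The map $\tau_{\le n-1}Z_n\to Z_{n-1}$ thus becomes an equivalence on applying $u^*$, and hence is an equivalence. Therefore $(Z_n)$ lies in $\hat\cH(\cX)$. It is a limit of $Z^{\bt}$, and this limit is preserved by $\hat u^*$, as required.

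Finally, if $\hat u^*Z$ is $n$-truncated, then conservativity gives $Z\simeq t^*Z_n$.
\end{proof}

\subsection{Rectifiability}

\begin{theorem}\label{criterion}
For a fixed topos $\cX$ and theory $\bT$, the following are equivalent:
\begin{enumerate}
\item every s.h. sheaf of s.h. $\bT$-algebras is rectifiable;
\item for every $Z\in\hat\cH(\cX)$, the map $t_*Z\to Z_0$ is an effective epimorphism;
\item the functor $\Phi$ is an equivalence.
\end{enumerate}
For the theory of sets, these say that $\cX^{\hyp}$ is Postnikov complete, and they then hold for every theory. For commutative rings, they hold if and only if the derived category $D(\cX,\Z)$ of abelian sheaves is left complete.
\end{theorem}
\begin{proof}
We identify $\Phi$ with $t^*$. Clearly (3) implies (1). If $Z=t^*E$, then the composite $E\to t_*Z\to Z_0=\tau_{\le0}E$ is an effective epimorphism, so (1) implies (2).

Assume (2). Write $C=t^*t_*$, which is left exact, and let $c_Z\colon CZ\to Z$ be the counit. Condition (2) says that every $c_Z$ is an effective epimorphism in $\hat\cX$. We claim that for any $g\colon Z'\to Z$, the map
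$$
\delta_g\colon CZ'\to CZ\by_ZZ'
$$
is also an effective epimorphism.

Represent $t_*Z$ by a strict simplicial algebra, and let $E$ be its algebra of vertices. Then $E\to t_*Z$ is an effective epimorphism, and $E\simeq t_*t^*E$ because $E$ is discrete. It follows that $c_{t^*E}$ is an equivalence, and that the adjoint map $t^*E\to Z$ induces an effective epimorphism $Ct^*E\to CZ$. Setting $P=t^*E\by_ZZ'$, we have a commutative square
$$
\begin{CD}
CP@>>>Ct^*E\by_{t^*E}P\\
@VVV@VVV\\
CZ'@>{\delta_g}>>CZ\by_ZZ'.
\end{CD}
$$
The top map is equivalent to $c_P$, and the right-hand map is a base change of $Ct^*E\to CZ$. Both are effective epimorphisms, which proves the claim.

Now take $g$ to be the diagonal $Z\to Z^{S^{n-1}}$, for $n\ge0$. As $C$ is left exact, $\delta_g$ is the $n$th iterated diagonal of $c_Z$. Thus $c_Z$ is $\infty$-connective, so it is an equivalence on all truncations, and hence an equivalence. Since $\cX^{\hyp}$ is hypercomplete, $t^*$ is conservative. The triangle identity then shows that the unit is an equivalence too, giving (3).

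Condition (2) depends only on underlying towers. So if it holds for sets then it holds for every theory, and if it holds for abelian groups then it holds for rings. Conversely, a tower $M$ of simplicial abelian sheaves gives a tower of square-zero extensions $\Z\oplus M$, with underlying tower $\Z\by M$. Hence (2) for rings implies (2) for abelian groups.

For abelian groups, the Dold--Kan correspondence identifies $t^*$ with the connective part of the functor from $D(\cX,\Z)$ to its left completion. Both $t$-structures are right complete, so this functor is an equivalence if and only if its connective part is.
\end{proof}

\subsection{Topological spaces}

The cohomological dimension of a space $K$ is the supremum of those $n$ for which $\H^n(K,M)\ne0$ for some abelian sheaf $M$. It does not increase on passing to a closed subset, since direct image along a closed embedding is exact. The next lemma adapts the universality of the Berstein--Schwarz class (\cite{DR}) to sheaves.

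\begin{lemma}\label{berstein}
If $K$ is a compact Hausdorff space and $\H^N(K,M)\ne0$, with $N\ge1$, then there are an abelian sheaf $J$ and a class $b\in\H^1(K,J)$ with $b^N\ne0$ in $\H^N(K,J^{\ten N})$.
\end{lemma}
\begin{proof}
Since $K$ is paracompact, a non-zero class $c\in\H^N(K,M)$ is represented by a \v Cech cocycle for some open cover $\{U_i\}$ (\cite[\S II.5.10]{God}). Let $E=\bigoplus_i\Z_{U_i}$ be the sum of the extensions by zero, and let $b$ be the class of
$$
0\to J\to E\to\Z\to0.
$$
All three sheaves are flat. The cocycle is a map $E^{\ten(N+1)}\to M$ on the \v Cech resolution $E^{\ten(\bt+1)}$ of $\Z$. The normalised subcomplex of this resolution has terms $J^{\ten q}\ten E$, and is obtained by splicing the exact sequences
$$
0\to J^{\ten(q+1)}\to J^{\ten q}\ten E\to J^{\ten q}\to0.
$$
The Yoneda product of the first $N$ of these is $\pm b^N$. The restriction of the cocycle factors through a map $J^{\ten N}\to M$, which therefore sends $\pm b^N$ to $c$.
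\end{proof}

\begin{theorem}\label{dimension}
Let $X$ be a regular Hausdorff space which is first countable or locally compact, and let $\cX$ be its topos of sheaves. The following are equivalent:
\begin{enumerate}
\item every point has a closed neighbourhood of finite cohomological dimension;
\item $\Phi$ is an equivalence for every algebraic theory;
\item every s.h. sheaf of s.h. commutative rings is rectifiable;
\item $\Phi$ is fully faithful for the theory of commutative rings;
\item every object of $\cX^{\hyp}$ is the limit of its Postnikov tower.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and take a tower $Z\in\hat\cX$ and a germ of $Z_0$ at $x$. Choose a closed neighbourhood of $x$ of cohomological dimension at most $d$, where $d\ge1$. By regularity, the germ lifts to a section of $Z_d$ over a smaller closed neighbourhood $K$. For $n>d$, the fibre of $Z_n\to Z_{n-1}$ over a section on $K$ is an $n$-gerbe banded by an abelian sheaf $M$. It is classified by an element of $\H^{n+1}(K,M)=0$, so has a section (\cite[\S7.2.2]{HTT}). Lifting successively and restricting to the interior of $K$ gives a section of $t_*Z$. Theorem \ref{criterion} now yields (2). Clearly (2) implies (3) and (5), and (3) implies (4) by Theorem \ref{criterion}.

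Assume (4) or (5). Take integers $1\le k_1<k_2<\cdots$ and classes $c_n\in\H^{k_n}(X,M_n)$. The simplicial abelian sheaf $N=\bigoplus_nK(M_n,k_n)$ is connected, and it is the limit of its Postnikov tower. In case (4), this follows by considering the ring $\Z\oplus N$. That limit is $\prod_nK(M_n,k_n)$, of which the classes $c_n$ give a global section. Since the product is connected, we conclude that
\begin{itemize}
\item[$(*)$] every point has an open neighbourhood on which all the $c_n$ vanish.
\end{itemize}
By taking direct images, $(*)$ also holds when the classes $c_n$ are defined only on closed subsets $K_n\subset X$.

Suppose that no closed neighbourhood of $x$ has finite cohomological dimension. If $X$ is first countable, take a basis of closed neighbourhoods $K_n$ of $x$, and non-zero classes $c_n$ on $K_n$ of increasing degree. Every neighbourhood of $x$ contains some $K_n$, contradicting $(*)$.

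If $X$ is locally compact, take a compact neighbourhood $K$ of $x$. Lemma \ref{berstein} gives classes $b_n\in\H^1(K,J_n)$ with $b_n^{n^2}\ne0$. Set $c_n=b_n^n$. By $(*)$, $K$ is covered by finitely many open sets, say $r$, on each of which all the $c_n$ vanish. Then $c_r$ lifts to cohomology with supports in each of $r$ closed sets with empty intersection. Hence $c_r^r=b_r^{r^2}=0$, which is a contradiction. Thus (1) holds.
\end{proof}

The first paragraph of the proof works equally well with open sets of bounded cohomological dimension in place of $K$. By Grothendieck's vanishing theorem, $\Phi$ is therefore also an equivalence on every Noetherian space of finite dimension, and so on the Zariski site of any scheme of finite type over a field.

\begin{example}
We finish with an explicit s.h. sheaf of s.h. rings which is not rectifiable, using the mechanism of \cite[\S2, Example 1.30]{MV}. Let $X=\prod_{n\ge1}S^{n+1}$, and let $c_n\in\H^{n+1}(X,\Z)$ be the pullback of the fundamental class of the $n$th factor. The complexes
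$$
M_m:=\mathrm{fib}\Bigl(\Z\xrightarrow{(c_1,\ldots,c_m)}\bigoplus_{n=1}^m\Z[n+1]\Bigr)
$$
form a Postnikov tower with $M_0=\Z$. By Theorem \ref{postnikov}, the tower $(\Z\oplus M_m)$ is an s.h. sheaf of s.h. rings.

Suppose that it came from a strict simplicial sheaf $E$. The section $(0,1)$ of $\pi_0E=\Z\oplus\Z$ would lift to a vertex of $E$ over some non-empty open set $U$. Then $1$ would lift to every $M_m$ over $U$, so every $c_n$ would vanish on $U$. This is impossible, since for large $n$ the set $U$ contains a sphere projecting homeomorphically to the $n$th factor. Thus the enlargement of $\cB$ in Theorem \ref{rectify} cannot be omitted, even for sheaves of rings on a compact metric space.
\end{example}

\end{document}
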